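\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\II}{\text{\rm II}}
\newcommand{\cD}{\mathcal{D}}

\title[CMC time in arbitrary flat spacetimes]{Cosmological time versus CMC time in flat spacetimes with arbitrary Cauchy hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study constant mean curvature (CMC) Cauchy hypersurfaces in maximal globally hyperbolic flat spacetimes of dimension $n\geq3$, assuming neither compactness nor completeness of the Cauchy hypersurfaces. An expanding CMC Cauchy hypersurface exists if and only if the cosmological time is finite. There is then exactly one for each rate of expansion, and together they foliate a neighborhood of the initial singularity. The resulting CMC time is comparable with the cosmological time, with optimal constants and an error term of optimal order. We give a necessary and sufficient condition for the existence of a global CMC time function, and prove that a global CMC foliation exists whenever every null geodesic is incomplete at both ends.
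\end{abstract}

\maketitle

\section{Introduction}

Slicing by hypersurfaces of constant mean curvature (CMC) is a standard way of choosing a time coordinate in general relativity. Flat spacetimes are the simplest solutions of the Einstein equations for which one can ask whether such a coordinate exists globally.

The answer is known for spacetimes with a complete Cauchy hypersurface. The work of Mess \cite{mess}, Bonsante \cite{bonsante} and Barbot \cite{barbot} reduces their study, apart from a few elementary families, to that of \emph{regular domains}, which are intersections of the futures of null hyperplanes in Minkowski space. Following \cite{AMT,andersson,barbot}, Andersson, Barbot, B\'eguin and Zeghib \cite[Theorem 1.2]{ABBZ} showed that a past incomplete, maximal globally hyperbolic flat spacetime of dimension $n$ with compact Cauchy hypersurfaces has an analytic CMC time function $\tau_{cmc}$, and that it is related to the cosmological time $\tau$ by
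\begin{equation}\label{e.ABBZ}
\tau\leq-\frac1{\tau_{cmc}}\leq(n-1)\tau .
\end{equation}
They asked whether every regular domain has a CMC foliation. Bonsante, Seppi and Smillie \cite{BSS}, extending work of Treibergs \cite{treibergs}, proved that it has a unique one, and that this foliation is analytic.

Completeness is, however, a strong restriction. Every spacelike immersion of a connected $(n-1)$-manifold in $\RR^{1,n-1}$ is a Cauchy hypersurface of a maximal globally hyperbolic flat spacetime. In general this spacetime is not convex, its developing map is not injective, and the level sets of $\tau$ are not Cauchy hypersurfaces. The aim of this paper is to treat all maximal globally hyperbolic flat spacetimes, with no assumption on their Cauchy hypersurfaces.

We fix some terminology. Spacetimes are connected, time oriented and of dimension $n\geq3$, and Cauchy hypersurfaces are smooth and spacelike. A globally hyperbolic flat spacetime is \emph{maximal}, or MGHF, if every isometric embedding into another such spacetime of dimension $n$ which sends a Cauchy hypersurface to a Cauchy hypersurface is onto. As in \cite{ABBZ}, a spacelike hypersurface with future unit normal $\nu$ has second fundamental form $\II(X,Y)=\la\nu,\nabla_XY\ra$ and mean curvature $H=\operatorname{tr}\II/(n-1)$, so that future hyperboloids have $H<0$. It is \emph{maximal} if $H=0$. A \emph{CMC foliation} is a partition into CMC Cauchy hypersurfaces which depend continuously on a real parameter. A \emph{CMC time function} is a continuous function, strictly increasing along future causal curves, such that each nonempty level set is a Cauchy hypersurface with mean curvature equal to the level.

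The \emph{cosmological time} $\tau(x)$ is the supremum of the lengths of the causal curves with future endpoint $x$. It is \emph{regular} if it is finite and tends to $0$ along every past inextendible causal curve. In that case every point $x$ is the future endpoint of a past inextendible timelike geodesic of length $\tau(x)$, called a \emph{realizing geodesic} \cite[Theorem 1.2]{AGH}.

We call a spacetime \emph{totally past incomplete} if none of its null geodesics is past complete, and \emph{totally incomplete} if none is past complete and none is future complete.

\subsection{Statement of results}

The first result determines when expanding CMC Cauchy hypersurfaces exist.

\begin{theo}\label{t.existence}
For a MGHF spacetime $M$ the following are equivalent.
\begin{enumerate}
\item $M$ is totally past incomplete.
\item The cosmological time of $M$ is finite.
\item The cosmological time of $M$ is regular.
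\item $M$ contains a Cauchy hypersurface with $\sup H<0$.
\item For every $c<0$, $M$ contains exactly one Cauchy hypersurface with constant mean curvature $c$.
\end{enumerate}
When these conditions hold, the hypersurfaces in {\rm(5)} foliate an open set $M^-$ which contains its own past, and their mean curvature is a CMC time function $\tau_{cmc}:M^-\to(-\infty,0)$.
\end{theo}

The second result extends \eqref{e.ABBZ}. Put
$$\kappa(r)=1-r+r\log r\quad(0<r\leq1),\qquad\kappa(0)=1 .$$
This function is convex and decreases from $1$ to $0$.

\begin{theo}\label{t.comparison}
Let $M$ be a totally past incomplete MGHF spacetime. Then $\tau\leq-1/\tau_{cmc}$ on $M^-$. Let $x\in M$, and let $L\in(0,+\infty]$ be the total length of the inextendible geodesic which prolongs a realizing geodesic for $x$. If $L>32(n-1)\tau(x)$, then $x\in M^-$ and
$$\tau(x)\leq-\frac1{\tau_{cmc}(x)}\leq\frac{(n-1)\,\tau(x)}{\kappa\big(8(n-1)\tau(x)/L\big)} .$$
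\end{theo}

Thus \eqref{e.ABBZ} holds asymptotically along every realizing geodesic as one approaches the singularity, and holds exactly when $L=+\infty$. The constants $1$ and $n-1$ are attained by the future of a point and by the future of a spacelike plane of codimension two. The relative error in the upper bound has order $\frac\tau L\log\frac L\tau$, and this order cannot be improved (\S\ref{s.log}).

The third result is global. Following Galloway \cite{galloway}, a nonempty, closed, smooth spacelike hypersurface $N$ without boundary is \emph{future causally complete} if $N\cap J^-(y)$ is compact for every point $y$. Cauchy hypersurfaces have this property.

\begin{theo}\label{t.global}
Let $M$ be a MGHF spacetime.
\begin{enumerate}
\item If $M$ is totally incomplete, then it has a global CMC foliation, and every real number is the mean curvature of some leaf.
\item $M$ has a global CMC time function if and only if one of the following holds.
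\begin{enumerate}
\item $M$ is totally past incomplete and contains no future causally complete maximal hypersurface.
\item The time reverse of $M$ satisfies {\rm(a)}.
\item $M$ is totally incomplete and contains only one maximal Cauchy hypersurface.
\end{enumerate}
The function is then unique, and its range is $(-\infty,0)$, $(0,+\infty)$ or $\RR$ respectively.
\item Condition {\rm(a)} holds if $M$ is totally past incomplete and future timelike geodesically complete. Condition {\rm(c)} holds if $\tau$ is bounded.
\end{enumerate}
\end{theo}

\begin{remark}
Quotients of future regular domains are totally past incomplete and future complete. For them, the theorems above give back the CMC time functions of \cite{ABBZ,BSS} and the inequality \eqref{e.ABBZ}.

In the spatially compact case, incompleteness alone guarantees a global CMC time function. One might hope that regularity of $\tau$ does so in general, but this is false. In every dimension, Section \ref{s.examples} gives a totally incomplete spacetime with no CMC time function, and a totally past incomplete spacetime with no global CMC foliation. So the conditions on maximal hypersurfaces in Theorem \ref{t.global}(2) cannot be dropped, and (1) needs incompleteness at both ends. Analyticity does not extend either. The leaves are always analytic, but the CMC time function need not be $C^2$.

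A spacetime which has both a past complete and a future complete null geodesic has no CMC Cauchy hypersurface with $H\neq0$, by Theorem \ref{t.existence}. Outside the totally incomplete case, we do not classify the spacetimes which have a CMC foliation without having a CMC time function.
\end{remark}

\begin{remark}
Our analytic input is the theory of the Dirichlet problem on bounded domains, due to Bartnik and Simon \cite{BS}. See \cite{gerhardt,bartnik} for its extension to curved spacetimes and \cite{BCP} for exterior domains. The description of MGHF spacetimes in Section \ref{s.horizons} is the flat version of Sma\"\i's enveloping space \cite{smai1}, and Lemma \ref{l.diamond} has a conformal counterpart in \cite{smai2}. Comparing hypersurfaces at points which maximize the Lorentzian distance is classical \cite{BF}. For entire hypersurfaces this is done in \cite{BSS}, where completeness is available. Here we use a penalization instead (Proposition \ref{p.order}). The idea of building a barrier from finitely many generators of the horizon comes from \cite{ABBZ}. Our barrier is a different one, because the generators may have finite length.
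\end{remark}

\subsection*{Overview of the paper}

Section \ref{s.horizons} describes a MGHF spacetime as the region between two horizons ruled by null geodesics. Section \ref{s.order} contains the comparison principle. Theorem \ref{t.existence} is proved in Section \ref{s.existence}, Theorem \ref{t.comparison} in Section \ref{s.barriers}, and Theorem \ref{t.global} in Section \ref{s.global}. The examples are in Section \ref{s.examples}.

\section{Flat spacetimes and their horizons}\label{s.horizons}

From now on $m=n-1$, and $(t,z)$ are the coordinates of $\RR^{1,m}$. We write $d(x,y)$ for the Lorentzian distance, which vanishes unless $x\ll y$ and is finite and continuous in a globally hyperbolic spacetime. We use standard causality theory \cite{oneill} and the existence of smooth Cauchy splittings \cite{bernal}. Statements have time reversed versions, which we use freely.

\subsection{Diamonds}

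\begin{lemma}\label{l.diamond}
Let $M$ be a simply connected globally hyperbolic flat spacetime, with developing map $\cD:M\to\RR^{1,m}$. Then $\cD$ is injective on each set $J^\pm(y)$. If $x\ll y$, then $d(x,y)=d(\cD x,\cD y)$, and $\cD$ maps $J^+(x)\cap J^-(y)$ onto $J^+(\cD x)\cap J^-(\cD y)$.
\end{lemma}

\begin{proof}
A point of $J^\pm(y)$ is joined to $y$ by a maximizing causal geodesic. This geodesic develops onto a segment, so it is determined by the image of its endpoint. This proves the first two assertions. The image of $I^+(x)\cap I^-(y)$ is open. It is also the intersection of the open Minkowski diamond with the image of the compact set $J^+(x)\cap J^-(y)$. Hence it is the whole open diamond, and the last assertion follows by taking closures.
\end{proof}

In computations we identify points with their images under $\cD$. Applying the lemma in the universal cover gives the following two facts, in any globally hyperbolic flat spacetime.
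\begin{itemize}
\item[(N1)] $\tau$ tends to $+\infty$ along every future complete null geodesic.
\item[(N2)] $\tau=+\infty$ on the chronological future of a past complete null geodesic.
\end{itemize}

\subsection{Horizons}

Let $B$ be a connected Riemannian $m$-manifold with a local isometry to $\RR^m$, not necessarily injective. Let $E=\RR\times B$, with metric $-dt^2+g_B$. For $z\in B$ and a unit vector $e\in\RR^m$, we denote by $z+se$, $0\leq s<\ell(z,e)$, the inextendible geodesic ray from $z$ in the direction $e$. It projects to a straight line, so it leaves every compact subset of $B$. The exponential map at $z$ is an isometric embedding of its star-shaped domain.

Let $f:B\to\RR$ be smooth with $|\nabla f|<1$, and let $S$ be its graph. Since $t-f$ increases strictly along future causal curves, $S$ is acausal. Its domain of dependence $D(S)$ is therefore open, causally convex and globally hyperbolic. Define
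\begin{equation}\label{e.horizons}
\begin{aligned}
f^+(z)&=\inf_e\ \sup_{0\leq s<\ell(z,e)}\big(f(z+se)+s\big),\\
f^-(z)&=\sup_e\ \inf_{0\leq s<\ell(z,e)}\big(f(z+se)-s\big).
\end{aligned}
\end{equation}

\begin{prop}\label{p.horizons}
A point of $E$ lies in $D(S)$ if and only if every inextendible null geodesic through it meets $S$, and $D(S)=\{f^-<t<f^+\}$. Each of $f^\pm$ is either identically infinite or locally $1$-Lipschitz. Moreover:
\begin{itemize}
\item[(H1)] If $f^\pm$ is finite, then for each $z$ there is a direction $e$ such that $f^\pm(z+se)=f^\pm(z)\mp s$ for $0\leq s<\ell(z,e)$.
\item[(H2)] $f^+(z)-f^-(z)\leq2\ell(z,e)$ for all $z$ and $e$.
\end{itemize}
\end{prop}

\begin{proof}
The function $s\mapsto f(z+se)+s$ is strictly increasing. Its supremum is lower semicontinuous in $e$, so the infimum defining $f^+(z)$ is attained. Hence, for $t\geq f(z)$, all the past null rays from $(t,z)$ meet $S$ if and only if $t<f^+(z)$. In that case they meet $S$ transversally, and the set
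$$\{(t',z+se):\ f(z+se)\leq t'\leq t-s\}$$
is compact. A past inextendible causal curve from $(t,z)$ must leave this set, and can only do so through $S$. Thus $(t,z)\in D(S)$. The case $t\leq f(z)$ is symmetric. The set $\{t<f^+\}=D(S)\cup I^-(S)$ contains its own past, which gives the Lipschitz property.

If $e$ attains the infimum at $z$, then using the direction $e$ at the point $z+se$ gives $f^+(z+se)\leq f^+(z)-s$. Equality holds by the Lipschitz property, which proves (H1). Finally, if $\ell=\ell(z,e)$ is finite, then $f(z+se)$ has a limit $b$ as $s\to\ell$, and $b-\ell\leq f^-(z)\leq f^+(z)\leq b+\ell$.
\end{proof}

\begin{prop}\label{p.model}
Each $D(S)$ is a MGHF spacetime. Conversely, the universal cover of a MGHF spacetime is of this form. One may take for $S$ any of its Cauchy hypersurfaces, and for $E\to\RR^{1,m}$ an extension of any of its developing maps.
\end{prop}

\begin{proof}
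Let $M$ be globally hyperbolic and flat, with a Cauchy hypersurface $S$ and a developing map $(t,z):M\to\RR^{1,m}$. Each orbit of $\partial_t$ meets $S$ once. The space of orbits $B\cong S$ is mapped to $\RR^m$ by the local diffeomorphism $z$, and we give it the induced metric. Sending a point to its $t$-coordinate and its orbit embeds $M$ isometrically in $E=\RR\times B$. The hypersurface $S$ becomes a spacelike graph, and $M\subset D(S)$. If $M$ is maximal, then $M=D(S)$.

A Cauchy extension of $D(S)$ has the same fundamental group, so the developing map extends to it. The construction just given then embeds the extension back into $D(S)$, by the identity on $D(S)$. Hence $D(S)$ is maximal.

It remains to see that the universal cover $\widetilde M$ of a MGHF spacetime $M$ is maximal. Let $\widetilde S$ be the lift of a Cauchy hypersurface. By uniqueness of the maximal extension \cite{CBG,barbot}, the deck transformations extend to $D(\widetilde S)$. They act properly, because the set of points of $\widetilde S$ causally related to a given compact set is compact. An element with a fixed point thus has finite order. It then fixes a timelike geodesic pointwise, hence a point of $\widetilde S$, and so it is trivial. The quotient of $D(\widetilde S)$ is a Cauchy extension of $M$, so $D(\widetilde S)=\widetilde M$.
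\end{proof}

The Cauchy hypersurfaces of $D(S)$ are graphs over $B$, since the vertical lines are timelike.

\subsection{Null geodesics}

Let $M=D(S)$, and let $\gamma$ be a future directed, inextendible null geodesic of $E$. The function $g=(t-f)\circ\gamma$ is strictly increasing. By (H2),
\begin{equation}\label{e.end}
\text{if $\gamma\subset\{f^-\leq t\leq f^+\}$, then $g\to0$ at each incomplete end of $\gamma$.}
\end{equation}
The same holds for a half of $\gamma$ contained in this set.

\begin{lemma}\label{l.lines}
Suppose that $M$ is totally past incomplete. Then $f^-$ is finite. Every inextendible null geodesic $\gamma$ of $E$ contained in $\{f^-\leq t\leq f^+\}$ is future complete and lies in the graph of $f^+$. A small downward translate of a future half of $\gamma$ is a future complete null geodesic of $M$.
\end{lemma}

\begin{proof}
If $f^-\equiv-\infty$, then $B$ is complete by (H2), and all past null rays of $M$ are complete. So $f^-$ is finite.

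Suppose that $g(s_0)\leq0$ for some $s_0$. Then $g$ does not tend to $0$ in the past, so $\gamma$ is past complete by \eqref{e.end}. A small upward translate of $\gamma((-\infty,s_0])$ lies in $M$, contrary to the hypothesis. Hence $g>0$ everywhere, and $\gamma$ is future complete by \eqref{e.end}. As $\gamma$ misses $S$, it misses $M$, so it lies in the graph of $f^+$. The last assertion holds because $\{t>f^-\}$ contains its own future.
\end{proof}

\begin{lemma}\label{l.cauchy}
Let $u:B\to\RR$ be smooth, with $|\nabla u|<1$ and $f^-<u<f^+$. Suppose that every future complete null geodesic of $M$ reaches $\{t\geq u\}$, and that every past complete one reaches $\{t\leq u\}$. Then the graph $N$ of $u$ is a Cauchy hypersurface of $M$.
\end{lemma}

\begin{proof}
An inextendible null geodesic of $E$ which meets $M$ crosses $S$. By \eqref{e.end}, its future half either is a complete geodesic of $M$ or leaves $M$ through the graph of $f^+$. In both cases it reaches $\{t\geq u\}$. Likewise its past half reaches $\{t\leq u\}$, so the geodesic meets $N$. Proposition \ref{p.horizons}, applied to $u$, gives $M\subset D(N)$. Since $M$ is causally convex, every inextendible causal curve of $M$ meets $N$.
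\end{proof}

\section{A comparison principle}\label{s.order}

In the proofs it is convenient to use the \emph{expansion} $h=-H$. The position vector $w$ of a spacelike hypersurface of $\RR^{1,m}$ satisfies $\Delta w=mh\nu$. For the graph of a function $u$,
\begin{equation}\label{e.CMC}
\operatorname{div}\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}=mh .
\end{equation}
We first recall Hawking's estimate.

\begin{lemma}\label{l.hawking}
Let $M$ be globally hyperbolic and flat, and let $N$ be a spacelike hypersurface with expansion at least $h>0$.
\begin{enumerate}
\item If $M$ is simply connected, every positive local maximum of $d(p,\cdot)$ on $N$ is at most $1/h$.
\item If $N$ is a Cauchy hypersurface, then $\tau\leq1/h$ on $J^-(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a point $w$ where the local maximum $r>0$ is attained, $w-p=r\nu$ and
$$0\geq\Delta\big(-\la w-p,w-p\ra\big)\geq-2m+2mhr .$$
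For (2), pass to the universal cover and note that $N\cap J^+(p)$ is compact.
\end{proof}

\begin{prop}\label{p.order}
Let $M$ be globally hyperbolic and flat. Let $N_1$ be a future causally complete hypersurface with expansion at most $h_1$, and let $N_2$ be a Cauchy hypersurface with expansion at least $h_2>0$. Put
$$\bar d=\sup\{d(x,y):x\in N_1,\ y\in N_2\}.$$
If $h_1\leq h_2$, then $\bar d=0$. If $h_1>h_2$, then $\bar d\leq1/h_2-1/h_1$.
\end{prop}

\begin{proof}
Each compact set $N_1\cap J^-(y)$ lies in the future of some Cauchy hypersurface. It follows that the lift of $N_1$ to the universal cover is future causally complete. So we may assume that $M$ is simply connected. By Lemma \ref{l.hawking}, $\bar d\leq1/h_2$. Suppose that $\bar d>0$.

Let $0<\epsilon<1$, and choose $x_0\in N_1$ and $y_0\in N_2$ with $(1+\epsilon)d(x_0,y_0)^2>\bar d^2$. Maximize
$$\Theta(x,y)=d(x,y)^2+\epsilon\,d(x_0,y)^2$$
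over the compact set of pairs with $y\in N_2\cap J^+(x_0)$ and $x\in N_1\cap J^-(y)$. The maximum exceeds $\bar d^2$. Hence a maximizing pair satisfies $x_0\ll y$ and
$$r^2:=d(x,y)^2>(1-\epsilon)\bar d^2 .$$
In particular it is a local maximum on $N_1\times N_2$, and near it
$$\Theta=-\la y-x,y-x\ra-\epsilon\la y-x_0,y-x_0\ra .$$
The first order conditions are $y-x=r\nu_1$ and $(y-x)+\epsilon(y-x_0)=r'\nu_2$, where $\nu_i$ is the future unit normal of $N_i$. The reverse triangle inequality gives $r'\geq r$.

Let $e\in T_xN_1$ and $e'\in T_yN_2$ be unit vectors, and let $\lambda>0$. Move $x$ and $y$ along the geodesics of $N_1$ and $N_2$ with velocities $e$ and $\lambda e'$. The second order condition is
$$-\big(\lambda^2+1-2\lambda\la e,e'\ra\big)-\epsilon\lambda^2+r\,\II_1(e,e)-\lambda^2r'\,\II_2(e',e')\leq0 .$$
The boost taking $\nu_1$ to $\nu_2$ provides orthonormal bases $(e_i)$ and $(e_i')$ with $\la e_i,e_i'\ra\geq1$ for all $i$. Summing over them gives
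$$r(\lambda^2h_2-h_1)\leq(\lambda-1)^2+\epsilon\lambda^2 .$$
Letting $\epsilon\to0$, we obtain $\bar d\,(\lambda^2h_2-h_1)\leq(\lambda-1)^2$ for all $\lambda>0$. If $h_1\leq h_2$, this fails for $\lambda$ slightly larger than $1$. If $h_1>h_2$, the choice $\lambda=h_1/h_2$ gives the stated bound.
\end{proof}

\section{Existence of CMC hypersurfaces, proof of Theorem \ref{t.existence}}\label{s.existence}

\subsection{Weak solutions}

Let $h\in\RR$. A locally $1$-Lipschitz function $u$ on an open set $\Omega\subset B$ is a \emph{weak solution with expansion $h$} if, on every Euclidean ball $\beta\Subset\Omega$, it maximizes
\begin{equation}\label{e.functional}
\int\Big(\sqrt{1-|\nabla u|^2}-mhu\Big)
\end{equation}
among the $1$-Lipschitz functions with the same boundary values. We use the following results of Bartnik and Simon \cite[\S1, Theorems 3.2 and 4.1]{BS}.
\begin{itemize}
\item[(BS1)] On a ball, each $1$-Lipschitz boundary datum has a unique maximizer, which depends monotonically on the datum. Smooth spacelike solutions of \eqref{e.CMC} are weak solutions.
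\item[(BS2)] A locally uniform limit of weak solutions with expansions $h_j\to h$ is a weak solution with expansion $h$.
\item[(BS3)] If the graph of a weak solution contains a null segment, then it contains its prolongation in both directions, for as long as this stays over $\Omega$.
\item[(BS4)] A weak solution whose graph contains no null segment satisfies $|\nabla u|<1$ and \eqref{e.CMC}. By elliptic regularity it is analytic.
\end{itemize}

\begin{lemma}\label{l.regular}
Let $M=D(S)$, and let $u$ be a weak solution on $B$ with $f^-\leq u\leq f^+$.
\begin{enumerate}
\item If the graph of $u$ contains no null segment, then it is a smooth spacelike hypersurface contained in $M$.
\item If $M$ is totally incomplete, then the graph of $u$ is a Cauchy hypersurface of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u(z)=f^\pm(z)$, then $u=f^\pm$ along the ray given by (H1), since $u$ is locally $1$-Lipschitz. The graph then contains a null segment. Together with (BS4), this proves (1). If $M$ is totally incomplete, null segments are excluded by (BS3) and Lemma \ref{l.lines}, and Lemma \ref{l.cauchy} applies.
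\end{proof}

\subsection{Construction of the leaves}

\begin{prop}\label{p.existence}
Let $M=D(S)$ be simply connected and totally past incomplete. For every $h>0$, $M$ contains a Cauchy hypersurface with constant expansion $h$.
\end{prop}

\begin{proof}
Let $\Omega_j\Subset B$ be an exhaustion by open sets, and put
$$\varphi_j=(1-1/j)f^-+f/j .$$
Then $f^-<\varphi_j\leq f$, and $\varphi_j$ is locally Lipschitz with constants less than $1$. Consider the locally $1$-Lipschitz functions on $B$ which equal $\varphi_j$ outside $\Omega_j$. They form a compact set, on which the concave functional \eqref{e.functional}, taken over $\Omega_j$, is upper semicontinuous. Let $u_j$ be a maximizer. It is a weak solution on $\Omega_j$.

By (BS3), a null segment in the graph of $u_j$ over $\Omega_j$ would extend to one joining two points of the graph of $\varphi_j$. This is impossible, so $u_j$ is smooth and spacelike on $\Omega_j$.

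Given $z\in\Omega_j$, follow the ray given by (H1) for $f^-$ until it leaves $\Omega_j$, at a point $z+se$. Then
$$u_j(z)\geq\varphi_j(z+se)-s>f^-(z+se)-s=f^-(z).$$
Similarly $u_j<f^+$, so the graph of $u_j$ lies in $M$.

Fix $p\in M$. For large $j$, $p$ lies above the graph of $\varphi_j$, so $d(p,\cdot)$ vanishes on that graph. By Lemma \ref{l.hawking}(1),
\begin{equation}\label{e.upper}
d(p,\cdot)\leq1/h\quad\text{on the graph of $u_j$, for large $j$.}
\end{equation}
In particular the $u_j$ are locally bounded. A subsequence converges to a weak solution $u$ on $B$, with $f^-\leq u\leq f^+$. By \eqref{e.upper}, $\tau\leq1/h$ on the set $\{f^-<t<u\}$. By (N1), this set contains no future complete null geodesic.

By (BS3) and Lemma \ref{l.lines}, a null segment in the graph of $u$ would produce such a geodesic. So there is none, and the graph is a smooth spacelike hypersurface in $M$ by Lemma \ref{l.regular}. Every future complete null geodesic of $M$ reaches $\{t\geq u\}$, and no null geodesic of $M$ is past complete. Lemma \ref{l.cauchy} concludes the proof.
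\end{proof}

\subsection{Proof of Theorem \ref{t.existence}}

Assume (1). By Proposition \ref{p.order}, two Cauchy hypersurfaces with the same constant expansion $h>0$ contain no chronologically related points, so they coincide. The hypersurface given by Proposition \ref{p.existence} in the universal cover is therefore invariant under the deck transformations. It projects to a Cauchy hypersurface $\Sigma_h$ of $M$. This proves (5).

Assume (5). By Lemma \ref{l.hawking}, $\tau\leq1/h$ on $J^-(\Sigma_h)$. Every past inextendible causal curve enters this set for every $h$, so $\tau\to0$ along it. For any $x$ we have $\tau(x)\leq1+\max_{\Sigma_1}d(\cdot,x)<+\infty$. This proves (3).

The implications (3)$\Rightarrow$(2) and (5)$\Rightarrow$(4) are clear, and (2)$\Rightarrow$(1) is (N2). Finally, a past complete null geodesic enters the chronological past of every Cauchy hypersurface. So (4)$\Rightarrow$(1) follows from (N2) and Lemma \ref{l.hawking}(2).

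In the universal cover, $\Sigma_h$ is the graph of a function $u_h$. If $h>h'>0$, then Proposition \ref{p.order}, applied in both orders, gives
$$0\leq u_{h'}-u_h\leq1/h'-1/h .$$
The first inequality is strict everywhere, since at a point of contact we would have $h'\geq h$. Also $0<u_h-f^-\leq1/h$, by Lemma \ref{l.hawking}. Hence $(h,z)\mapsto(u_h(z),z)$ is a homeomorphism from $(0,+\infty)\times B$ onto the set
\begin{equation}\label{e.Mminus}
\{f^-<t<u_0\},\qquad u_0=\lim_{h\to0^+}u_h\leq f^+ .
\end{equation}
This set is open, invariant under the deck transformations, and contains its own past in the universal cover. Let $M^-$ be its projection. The function equal to $-h$ on $\Sigma_h$ is the required CMC time function. \qed

\section{Barriers near the initial singularity, proof of Theorem \ref{t.comparison}}\label{s.barriers}

The inequality $\tau\leq-1/\tau_{cmc}$ is Lemma \ref{l.hawking}(2). For the upper bound we may assume that $M$ is simply connected. Let $\gamma$ be the inextendible geodesic in the statement, and fix a finite $L'$ with $32m\tau(x)<L'<L$. Rescale the metric so that $L'=2$, and put $a=\tau(x)$. Then
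$$4ma=8m\tau(x)/L'<1/4 .$$
Choose the developing map so that $\gamma(s)=(s-1,0)$, with $x=\gamma(a)$. Then $f^-(0)=-1$ and $f^+(0)>1$. By (H2), $B$ contains a Euclidean ball of radius larger than $1$ centered at $0$. We write $o=\gamma(1)=(0,0)$.

\subsection{Generators of the past horizon}

\begin{lemma}\label{l.generators}
There are finitely many unit vectors $e_i\in\RR^m$ and weights $\mu_i>0$, with $\sum\mu_i=1$ and $\sum\mu_ie_i=0$, such that the functions
$$\phi_i(w)=\la w-q_i,w-q_i\ra,\qquad q_i=(0,e_i),$$
are positive on the causal past $J^-(o)$ of $o$ in $M$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the compact set of unit vectors $e$ with $f^-(e)=0$. Fix a unit vector $e'$ and a small $s>0$. We have $f^-(se')\geq-1-s^2/(2a)$, since otherwise the segment from $(f^-(se'),se')$ to $x$ would be longer than $\tau(x)$. By (H1) there is a unit vector $e_s$ with $f^-(se'+e_s)=f^-(se')+1$. Therefore
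$$-\frac{s^2}{2a}\leq f^-(se'+e_s)\leq-1+|se'+e_s|\leq s\,e'\cdot e_s+\frac{s^2}2 .$$
As $s\to0$, any limit $e$ of the $e_s$ lies in $\mathcal E$ and satisfies $e\cdot e'\geq0$. Since $e'$ is arbitrary, $0$ lies in the convex hull of $\mathcal E$. This gives $e_i\in\mathcal E$ and the weights $\mu_i$.

Suppose that $\phi_i(w)\leq0$ for some $w\in J^-(o)$. Then $q_i$ lies in the Minkowski diamond between $w$ and $\gamma(2)=(1,0)$. By Lemma \ref{l.diamond}, the null segment $(1-s,se_i)$, $0\leq s\leq1$, lies in $M$. This contradicts $f^-(e_i)=0$.
\end{proof}

\subsection{Construction of the barrier}

The barrier is built from the arithmetic and geometric means of the $\phi_i$. For $w=(t,z)\in J^-(o)$, put
$$\delta=\sum\mu_i\phi_i=1+\la w,w\ra,\qquad\Phi=\prod\phi_i^{\mu_i},$$
so that $0<\Phi\leq\delta\leq1$ and $\phi_i=\delta-2e_i\cdot z$. Put also
$$P=\sum\frac{\mu_i}{\phi_i},\qquad V=\sum\frac{\mu_ie_i}{\phi_i},\qquad G=2\sqrt{P^2-|V|^2}.$$
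From $1=\sum\mu_i\phi_i/\phi_i$ we get
\begin{equation}\label{e.identity}
2V\cdot z=\delta P-1 .
\end{equation}

\begin{lemma}\label{l.algebra}
We have $G\Phi\geq2$ and $4P\leq\delta G^2$.
\end{lemma}

\begin{proof}
The numbers $\omega_{ij}=\mu_i\mu_j(1-e_i\cdot e_j)$ are nonnegative and symmetric, and $\sum_j\omega_{ij}=\mu_i$. By the inequality between the arithmetic and geometric means,
$$\frac{G^2}4=\sum_{i,j}\frac{\omega_{ij}}{\phi_i\phi_j}\geq\Phi^{-2}.$$
Next, the matrix $C=\sum\mu_i\,e_i\otimes e_i/\phi_i$ is nonnegative and has trace $P$. Since $\sum\mu_ie_i=0$, we have $\delta V=\sum\mu_i(\delta/\phi_i-1)e_i=2Cz$. Using \eqref{e.identity},
$$\delta^2|V|^2=4|Cz|^2\leq4P\,(Cz\cdot z)=2\delta P\,(V\cdot z)=\delta P(\delta P-1).$$
This is the second inequality.
\end{proof}

\begin{prop}\label{p.barrier}
If $h>0$ and $\Sigma_h$ meets $\gamma((0,a])$, then $mha\geq\kappa(4ma)$.
\end{prop}

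\begin{proof}
Put $r=2m\delta$ and $K(\delta)=\kappa(r)$. On the compact set $\Sigma_h\cap J^-(o)$, the function $\Phi$ has a positive lower bound. Since $\kappa(1)=0$, the function $\Phi/K$ attains a minimum $c$ on the part of this set where $r<1$. On $\gamma((0,a])$ we have $\Phi=\delta\leq2a$. As $\kappa(4ma)\geq\kappa(1/4)>1/4>4ma$, it follows that
\begin{equation}\label{e.c}
c\leq\frac{2a}{\kappa(4ma)}\leq\frac1{2m}.
\end{equation}
We compute at a point $w$ where the minimum is attained. There $\delta<1$, so $w\in I^-(o)$, and $w$ is a local minimum of $\log\Phi-\log K$ on $\Sigma_h$.

\medskip
\emph{The first order condition.} Put
$$\xi_i=\frac{2(q_i-w)}{\phi_i},\qquad\xi=\sum\mu_i\xi_i=2(0,V)-2Pw,\qquad\zeta=-2w,\qquad\eta=-\frac{K'}K>0 .$$
The ambient gradient of $\log\Phi-\log K$ is $-(\xi+\eta\zeta)$. Hence $\xi+\eta\zeta=\sigma\nu$ for some $\sigma\in\RR$. A computation using \eqref{e.identity} gives
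$$\la\xi,\xi\ra=4P-G^2,\qquad-\la\xi,\zeta\ra=(4-2\delta)P-2,\qquad-\la\zeta,\zeta\ra=4(1-\delta).$$
By Lemma \ref{l.algebra}, $4P\leq\delta G^2$ and $4\leq\delta^2G^2$. So
$$\sigma^2\leq G^2+8\eta P+4\eta^2\leq G^2(1+\eta\delta)^2 .$$
Since $\eta\delta=r|\log r|/\kappa(r)$, this reads
\begin{equation}\label{e.sigma}
|\sigma|\leq G\,\frac{1-r}{\kappa(r)} .
\end{equation}

\medskip
\emph{The second order condition.} Let $\top$ denote the projection onto $T_w\Sigma_h$. From $\Delta w=mh\nu$ we get
\begin{align*}
\Delta\log\phi_i&=\frac{2m}{\phi_i}-mh\la\xi_i,\nu\ra-|\xi_i^\top|^2,\\
-\Delta\log K&=2m\eta-mh\,\eta\la\zeta,\nu\ra+\Big(\eta^2-\frac{K''}K\Big)|\zeta^\top|^2 .
\end{align*}
As $\la\xi_i,\xi_i\ra=4/\phi_i$ and $\xi^\top=-\eta\zeta^\top$, we have
$$\sum\mu_i|\xi_i^\top|^2=4P+\sum\mu_i\la\xi_i,\nu\ra^2\geq4P+\la\xi,\nu\ra^2=G^2+\eta^2|\zeta^\top|^2 .$$
Since $K''\geq0$, the inequality $\Delta(\log\Phi-\log K)\geq0$ yields
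\begin{equation}\label{e.second}
mh\sigma\geq G^2-2mP-2m\eta .
\end{equation}

\medskip
\emph{Conclusion.} We claim that $\eta\Phi^2\leq2\delta$. Indeed
$$\eta\Phi^2\leq\eta\delta\Phi=r|\log r|\,\frac{\Phi}{\kappa(r)}=c\,r|\log r| .$$
If $r\geq1/3$, the last expression is at most $2r/(2m)=2\delta$, by \eqref{e.c}. If $r\leq1/3$, then $r|\log r|\leq\frac13\log3<2\kappa(1/3)\leq2\kappa(r)$, and the claim follows from $\Phi\leq\delta$.

By the claim and Lemma \ref{l.algebra}, $2m\eta\leq\frac12m\eta\Phi^2G^2\leq m\delta G^2$ and $2mP\leq\frac12m\delta G^2$. So the right side of \eqref{e.second} is at least $(1-\frac34r)G^2\geq(1-r)G^2$. With \eqref{e.sigma} and \eqref{e.c}, this gives
$$mh\geq G\kappa(r)\geq\frac{2\kappa(r)}\Phi=\frac2c\geq\frac{\kappa(4ma)}a .\qedhere$$
\end{proof}

If $0<h<\kappa(4ma)/(ma)$, the proposition shows that $\Sigma_h$ meets $\gamma$ in the future of $x$. Hence $x\in M^-$ and $-1/\tau_{cmc}(x)<1/h$. Letting $h$ increase to $\kappa(4ma)/(ma)$, and then $L'$ to $L$, proves Theorem \ref{t.comparison}. \qed

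\section{Global CMC foliations and time functions}\label{s.global}

\subsection{The boundary of $M^-$}

\begin{prop}\label{p.boundary}
Let $M$ be a totally past incomplete MGHF spacetime. Then $M^-=M$ if and only if $M$ contains no future causally complete maximal hypersurface.
\end{prop}

\begin{proof}
If $N$ is such a hypersurface, then no $\Sigma_h$ meets $I^+(N)$, by Proposition \ref{p.order}. So $M^-\neq M$.

Conversely, suppose that $M^-\neq M$. Then the function $u_0$ in \eqref{e.Mminus} is finite, and by (BS2) it is a weak solution with expansion $0$. By (BS3) and Lemma \ref{l.lines}, its graph has no null segment over the nonempty open set $\{u_0<f^+\}$. So $\partial M^-$ is a smooth maximal hypersurface of $M$. It is closed and lies in the future of the Cauchy hypersurface $\Sigma_1$, so it is future causally complete.
\end{proof}

For the next two subsections, $M$ is a totally incomplete MGHF spacetime. The time reverse of Theorem \ref{t.existence} gives leaves $\Sigma_h$ for $h<0$, which foliate an open set $M^+$. By Lemma \ref{l.regular}(2),
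$$\Sigma_{\min}=\partial M^-\qquad\text{and}\qquad\Sigma_{\max}=\partial M^+$$
are maximal Cauchy hypersurfaces. By Proposition \ref{p.order}, every maximal Cauchy hypersurface lies between them.

\subsection{Uniqueness of the maximal hypersurface}

\begin{prop}\label{p.bounded}
Let $N_1$ and $N_2$ be maximal Cauchy hypersurfaces such that $N_2$ meets $I^+(N_1)$. Then $\tau$ is unbounded on $N_2$.
\end{prop}

\begin{proof}
We may assume that $M$ is simply connected. Suppose that $\tau$ is bounded on $N_2$. Then $\bar d=\sup_{N_1\times N_2}d$ is positive and finite. Choose $x_j\in N_1$ and $y_j\in N_2$ with $d_j=d(x_j,y_j)\to\bar d$. For each $j$, apply Proposition \ref{p.model} with a developing map such that $x_j=(0,0)$ and $y_j=(d_j,0)$. Let $R_j=\min_e\ell(0,e)$, so that $R_j\geq d_j/2$ by (H2). Over the Euclidean ball of radius $R_j$, the hypersurface $N_i$ is the graph of a function $u_{i,j}$.

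After passing to a subsequence, $R_j\to R\in[\bar d/2,+\infty]$, and the $u_{i,j}$ converge to weak solutions $u_i$ with expansion $0$ on the ball $\{|z|<R\}$. They satisfy $u_1(0)=0$, $u_2(0)=\bar d$ and
\begin{equation}\label{e.distance}
u_2(z')-u_1(z)\leq\sqrt{\bar d^2+|z'-z|^2}.
\end{equation}
Let $z$ belong to the closed set $Z=\{u_2-u_1=\bar d\}$. By \eqref{e.distance}, as $z'\to z$,
$$u_2(z')\leq u_2(z)+O(|z'-z|^2),\qquad u_1(z')\geq u_1(z)-O(|z'-z|^2).$$
By (BS3), neither graph has a null segment over $z$, and the union of the null segments of each graph is closed. So both functions are smooth near $z$, and their gradients vanish at $z$. As $u_2\leq u_1+\bar d$, the strong maximum principle shows that $Z$ is open. Hence $u_1\equiv0$ and $u_2\equiv\bar d$.

Suppose that $R<+\infty$, and let $e_j$ be a direction with $\ell(0,e_j)=R_j$. At the point $(R-\bar d/4)e_j$, (H2) gives $u_{2,j}-u_{1,j}\leq\bar d/2+o(1)$, a contradiction. So $R=+\infty$. Given $\rho>0$, for large $j$ we have $u_{1,j}\leq1$ on $\{|z|\leq\rho\}$. Then \eqref{e.horizons}, with $S=N_1$, gives $f^-(0)\leq1-\rho$, and so $\tau(y_j)\geq\rho-1$. This contradicts the bound on $\tau$.
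\end{proof}

\subsection{Filling the gap}

\begin{lemma}\label{l.between}
Let $N_1$ and $N_2$ be maximal Cauchy hypersurfaces with $N_2\subset I^+(N_1)$. Every point $x$ strictly between them lies on a maximal Cauchy hypersurface contained in $J^+(N_1)\cap J^-(N_2)$.
\end{lemma}

\begin{proof}
Fix a smooth splitting $M\cong\RR\times X$ whose slices are Cauchy hypersurfaces and whose lines are timelike. Then $N_i$ is the graph of a function $v_i$ on $X$. By Proposition \ref{p.bounded}, $X$ is not compact. Call a graph \emph{admissible} if it is achronal and lies between $N_1$ and $N_2$. Admissible graphs are locally uniformly Lipschitz. For $\lambda\in\RR$, the function $v^\lambda=\max(v_1,\min(\lambda,v_2))$ has an acausal admissible graph. Fix an open set $U\Subset X$ containing the projection of $x$.

\medskip
\emph{Step 1: there is an admissible graph $N^\lambda$ which agrees with that of $v^\lambda$ outside $U$, and is smooth, spacelike and maximal over $U$.}

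The admissible graphs which agree with that of $v^\lambda$ outside $U$ form a compact set. The area over $\overline U$ is upper semicontinuous on this set, since in a Minkowski chart it is the integral of a concave function of the gradient. Let $N^\lambda$ maximize it.

Near a point of $N^\lambda$ over $U$, use Proposition \ref{p.model} to write the lifts of $N_1$, $N^\lambda$ and $N_2$ as graphs over a small Euclidean ball. Replace the second by the maximizer of \eqref{e.functional}, for $h=0$, with the same boundary values. By (BS1) the new hypersurface still lies between $N_1$ and $N_2$. It is a locally achronal graph over $X$, hence achronal, and so it is a competitor. Thus $N^\lambda$ is locally a weak solution over $U$.

By (BS3), a null segment in $N^\lambda$ over $U$ could be prolonged in both directions until it leaves the relatively compact region over $U$ between $N_1$ and $N_2$. It would join two points of the acausal graph of $v^\lambda$. So there is none, and (BS4) applies.

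\medskip
\emph{Step 2: these properties determine $N^\lambda$.}

Let $N$ and $N'$ be two such graphs, and suppose that $N'$ meets $I^+(N)$. If $p\in N$, $p'\in N'$ and $p\ll p'$, then both points lie over $U$, by achronality. So $d$ attains a positive maximum $\bar d$ on $N\times N'$. The first points $p$ of the maximizing pairs $(p,p')$ form a nonempty compact set $A$ lying over $U$.

Given such a pair, lift it to the universal cover and translate a small neighborhood of $p$ in $N$ by $p'-p$. The translate passes through $p'$, and by the definition of $\bar d$ it does not meet $I^-(N')$. By the strong maximum principle it coincides with $N'$ near $p'$. Hence $A$ is also open in $N$. This is impossible, because $X$ is connected and not compact. Exchanging $N$ and $N'$, we conclude that $N=N'$.

\medskip
\emph{Step 3: conclusion.}

If $\lambda_j\to\lambda$, any limit of the $N^{\lambda_j}$ is locally a weak solution over $U$, by (BS2). It is smooth there, as in Step 1, so it equals $N^\lambda$. Thus $N^\lambda$ depends continuously on $\lambda$. By Step 2, it coincides over $U$ with $N_1$ for $\lambda$ near $-\infty$, and with $N_2$ for $\lambda$ near $+\infty$. So some $N^\lambda$ passes through $x$.

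Let $U$ exhaust $X$ and pass to a limit. We obtain an admissible graph through $x$ whose lift is the graph of a weak solution on $B$ with expansion $0$. By Lemma \ref{l.regular}(2), it is a maximal Cauchy hypersurface.
\end{proof}

\subsection{Proof of Theorem \ref{t.global}}

(1) Order the maximal Cauchy hypersurfaces of $M$ from past to future, and let $\mathcal F$ be a maximal chain. It contains $\Sigma_{\min}$ and $\Sigma_{\max}$. Its elements are pairwise disjoint, by the strong maximum principle. By (BS2) and Lemma \ref{l.regular}(2), it contains the supremum and the infimum of each of its nonempty subfamilies.

If a point between $\Sigma_{\min}$ and $\Sigma_{\max}$ were on no element of $\mathcal F$, it would lie strictly between two consecutive elements. Lemma \ref{l.between} would then enlarge the chain. So $\mathcal F$ is a partition of the closed region between $\Sigma_{\min}$ and $\Sigma_{\max}$. Since $\mathcal F$ is closed under monotone limits, its elements depend continuously on the point where they cross a fixed inextendible timelike curve. Together with the $\Sigma_h$, $h\neq0$, they form a CMC foliation of $M$.

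(2) In case (a), $M=M^-$ by Proposition \ref{p.boundary}, and Theorem \ref{t.existence} gives a CMC time function with range $(-\infty,0)$. Case (b) is symmetric. In case (c), $\Sigma_{\min}=\Sigma_{\max}$, so the mean curvature of the leaves in (1) is a CMC time function with range $\RR$.

Conversely, the range $I$ of a CMC time function is an open interval. If $I$ contains a negative number, then $M$ is totally past incomplete, and the negative level sets are leaves $\Sigma_h$, by Theorem \ref{t.existence}. So $I\subset(-\infty,0)$ implies $M=M^-$, and (a) holds. Likewise $I\subset(0,+\infty)$ implies (b). If $0\in I$, then $M$ is totally incomplete, and $M\setminus(M^-\cup M^+)$ is the level set of $0$. Hence $\Sigma_{\min}=\Sigma_{\max}$, and (c) holds. In each case the function is the one constructed above.

(3) If $M$ is totally past incomplete and future timelike geodesically complete, then Theorem \ref{t.comparison} applies at every point, with $L=+\infty$. So $M^-=M$, and (a) holds. If $\tau$ is bounded, then so is the cosmological time of the time reverse of $M$. Thus $M$ is totally incomplete, and Proposition \ref{p.bounded} gives (c). \qed

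\section{Examples}\label{s.examples}

The examples are of the form $D(S)$, with $B$ an open subset of $\RR^m$. They are MGHF spacetimes by Proposition \ref{p.model}. When $f=0$,
$$D(S)=\{(t,z):z\in B,\ |t|<\operatorname{dist}(z,\partial B)\}.$$
This spacetime is totally incomplete if $B$ contains no half-space, since a complete null ray in it gives a family of balls in $B$ whose union is a half-space.

\subsection{A totally incomplete spacetime with no CMC time function}

Let $(r,\vartheta)$, $|\vartheta|<\pi/2$, be polar coordinates on the half-plane $\{z_1>0\}$ of the variables $z_1,z_2$. Put
$$\psi=r^{1/4}\cos(\vartheta/2),\qquad B=\{z_1>\psi\}\times\RR^{m-2},\qquad f=0 .$$
The set $B$ is connected and lies in $\{r>1\}$. It contains no half-space, because $\psi$ is unbounded on each line $\{z_1=\text{const}\}$. So $D(S)$ is totally incomplete.

The function $v=\epsilon(z_1-\psi)$ is positive on $B$ and vanishes on $\partial B$. For some constant $C$ it satisfies
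$$|\nabla v|\leq C\epsilon,\qquad|\nabla^2v|\leq C\epsilon r^{-7/4},\qquad\Delta v=\tfrac3{16}\epsilon r^{-7/4}\cos(\vartheta/2)\geq\tfrac18\epsilon r^{-7/4}.$$
For small $\epsilon$, the graphs of $v$ and $-v$ are Cauchy hypersurfaces, by Lemma \ref{l.cauchy}. By \eqref{e.CMC}, the first has nonnegative expansion and the second has nonpositive expansion. Proposition \ref{p.order} shows that $M^-\subset\{t<-v\}$ and $M^+\subset\{t>v\}$. Hence $\Sigma_{\min}\neq\Sigma_{\max}$, and there is no CMC time function.

\subsection{A spacetime with regular cosmological time and no CMC foliation}

Let $B$ be $\RR^m$ minus the standard basis vectors and their opposites, and let $f=\sqrt{1+|z|^2}$. If $\varrho(z)$ is the distance to the removed points, then
$$f^+=\sqrt2+\varrho,\qquad f^-=\max\big(|z|,\sqrt2-\varrho\big).$$
The spacetime lies in the future of the origin, so it is totally past incomplete. If $e$ is not a coordinate direction, it contains the null ray $(s+\frac14,se)$ for large $s$. By the time reverse of Theorem \ref{t.existence}, it has no Cauchy hypersurface with constant negative expansion.

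Let the graph of $u$ be a Cauchy hypersurface with nonnegative expansion. On the sphere $|z|=1/\sqrt m$ we have $\varrho^2\leq1-1/m$. So the maximum principle gives
$$u(0)\leq\sqrt2+\sqrt{1-1/m}<f^+(0).$$
Thus the points $(t,0)$ with $t$ close to $f^+(0)$ lie on no CMC Cauchy hypersurface.

\subsection{A CMC time function which is not $C^2$}

Let $m=3$, $B=\{0<|z|<1\}$ and $f=0$. Then $\tau$ is bounded, so there is a global CMC time function. By uniqueness, the leaf with expansion $h$ is the graph of a function $u_h(r)$ of $r=|z|$, and $u_{-h}=-u_h$. This function tends to $0$ at $r=0$ and at $r=1$. Integrating \eqref{e.CMC} gives
$$u_h'=F(hr-b/r^2),\qquad F(s)=s/\sqrt{1+s^2},$$
for some constant $b=b(h)$. For $h>0$ we have $0<b<h$, since $u_h'$ changes sign. As $h\to0^+$,
$$0=\int_0^1u_h'\,dr=\frac h2\,(1+o(1))-\sqrt b\,(1+o(1))\int_0^\infty\frac{ds}{\sqrt{1+s^4}} .$$
So $b\sim Ch^2$ for some $C>0$, and
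$$u_h(1/2)=-\tfrac38h+Ch|h|+o(h^2)\qquad(h\to0).$$
This function of $h$ has nonzero derivative at $0$ and is not $C^2$. Up to sign, it is the inverse of the restriction of $\tau_{cmc}$ to a vertical line. Hence $\tau_{cmc}$ is not $C^2$.

\subsection{Optimality of the error term}\label{s.log}

Write $z=(y,z')\in\RR\times\RR^{m-1}$. On $\{t<-|z'|\}$, put $\rho=\sqrt{t^2-|z'|^2}$. The metric becomes $-d\rho^2+dy^2+\rho^2g_{\mathbb H^{m-1}}$, with $\rho$ decreasing towards the future. Let
$$M=\{0<\rho<1-|y|\}.$$
By \eqref{e.horizons}, this is $D(S)$ for $B=\{|y|<1\}$ and $S=\{2\rho=1-y^2\}$. We have $\tau\leq1-\rho$, with equality on $\{y=0\}$, where the realizing geodesics have $L=1$.

For $h>0$, the leaf $\Sigma_h$ is invariant under the isometries of $M$, so it is given by an even function $\rho(y)$. Put $\rho(0)=\rho_0=1-a$ and $|\rho'|=\tanh\theta$. The CMC equation has the first integral
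$$\rho^{m-1}\cosh\theta+h\rho^m=\rho_0^{m-1}+h\rho_0^m .$$
So $\rho$ decreases from $\rho_0$ to $0$ as $y$ goes from $0$ to $1$, and
$$a=\int_0^{\rho_0}(\coth\theta-1)\,d\rho .$$
With $\sigma=\rho_0-\rho$, the first integral gives $\cosh\theta\geq1+mh(\sigma+\sigma^2/2)$. Substituting $s=mh(\sigma+\sigma^2/2)$, we obtain
$$mha\leq\int_0^\infty\frac{q(s)\,ds}{\sqrt{1+2s/(mh)}},\qquad q(s)=\frac{1+s}{\sqrt{s^2+2s}}-1 .$$
Now $\int_0^\infty q=1$, and $q(s)\sim1/(2s^2)$ at infinity. Estimating the deficit on $1\leq s\leq mh$ gives $1-mha\geq c\log(mh)/(mh)$ for large $h$, with $c>0$. In particular $mh\leq1/a$. Hence, on $\{y=0\}$ near the singularity,
$$-\frac1{\tau_{cmc}}\geq(n-1)\,\tau\Big(1+c\,\frac\tau L\log\frac L\tau\Big).$$
So the upper bound in \eqref{e.ABBZ} fails for general MGHF spacetimes, and the error term in Theorem \ref{t.comparison} has the correct order.

\end{document}
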